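\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theor]{Definition}
\newtheorem{ex}[theor]{Example}
\newtheorem{re}[theor]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\wt}{wt}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\Af{{\mathbb A}}
\def\GA{{\mathbb G}_a}
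\def\GM{{\mathbb G}_m}
\def\cV{{\mathcal V}}
\def\cT{{\mathcal T}}
\def\fc{{\mathfrak c}}
\def\tX{\widetilde X}

\begin{document}

\title[Automorphism groups of rigid varieties]{The full automorphism group of a rigid variety\\ of complexity at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neutral component of the automorphism group of a rigid affine variety $X$ is now known to be a torus $T$. We describe the component group $\Aut(X)/T$ when $T$ acts with complexity at most two. If $X$ is normal and its invertible functions are constant, this group is finite in complexity at most one, and it is virtually free or virtually $\ZZ^n$ in complexity two. Every countable free group and every $\ZZ^n$ occurs up to commensurability, and the statement fails in complexity three. Finiteness holds in any complexity if the rational quotient of $X$ by $T$ is not uniruled. Non-constant invertible functions contribute an explicit arithmetic group. We also treat non-normal varieties.
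\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero, and all varieties are irreducible. An affine variety $X$ is \emph{rigid} if every action of the additive group $\GA$ on it is trivial. Arzhantsev and Gaifullin \cite{AG} showed that in this case $\Aut(X)$ has a unique maximal torus $T$, and that $\Aut(X)/T$ is finite if the grading of $\KK[X]$ defined by $T$ is pointed. We call $c=\dim X-\dim T$ the \emph{complexity} of $X$. It is the least complexity of a torus action on~$X$.

Perepechko and Zaidenberg \cite{PZ} conjectured that $\Aut(X)^0=T$ and proved this for normal surfaces; see \cite{BP} for non-normal surfaces and \cite{BoG} for toric varieties. Borovik and Gaifullin \cite[Theorem~6.4]{BG} proved it for $c=1$, provided that $X$ is normal and rational, has a finitely generated divisor class group, and has only constant invertible functions. Recently Perepechko \cite{P} proved the conjecture in general. This leaves the problem of describing the component group $\Aut(X)/T$. It is asked in \cite[Remark~6.5]{BG} whether this group is finite under the hypotheses just listed. Under the same hypotheses, Rassolov \cite{Ra} has studied the normalizer of $T$ and the automorphism groups of semirigid varieties. Our results answer the question affirmatively. In that special case they overlap with his work, and we claim no priority there.

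Our aim is to describe $\Aut(X)/T$ for all rigid varieties with $c\leq 2$, without any of these hypotheses. One source of automorphisms is always present.

\begin{de}\label{defE}
Let a torus $T$ with character lattice $M$ act effectively on an affine variety~$X$. An invertible function is homogeneous for the grading $\KK[X]=\bigoplus_{m\in M}\KK[X]_m$, so taking weights gives a homomorphism $\wt\colon \KK[X]^\times\to M$. Let $u\colon M\to\KK[X]^\times$ be a homomorphism with $\mathrm{id}+\wt\circ\, u\in\GL(M)$. Then
$$
e_u(a)=u(m)\,a,\qquad a\in\KK[X]_m,
$$
defines an automorphism of $\KK[X]$. We denote the set of these automorphisms by $E(X,T)$, or simply by $E(X)$.
\end{de}

The set $E(X)$ is a group containing $T$, and $E(X)/T$ is an explicit arithmetic group, see Lemma~\ref{arith}. If $\KK[X]^\times=\KK^\times$, then $E(X)=T$. Our main result, Theorem~\ref{main}, implies the following for every normal rigid variety~$X$.
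\begin{itemize}
\item If $c\leq 1$, then $\Aut(X)/E(X)$ is finite. The same holds for arbitrary $c$ if the rational quotient of $X$ by $T$ is not uniruled, or if $\KK[X]^T=\KK$.
\item If $c=2$, then $\Aut(X)/E(X)$ is virtually free or virtually $\ZZ^n$.
\end{itemize}
Examples~\ref{exfree}--\ref{exinf} show that this is sharp. Already for $\KK[X]^\times=\KK^\times$, every $\ZZ^n$ and every countable free group occurs in complexity two up to commensurability, and other groups occur in complexity three. The first statement fails for some non-normal varieties, see Example~\ref{excusp}. Theorem~\ref{general} gives the version that holds for all rigid varieties. It shows that $\Aut(X)/T$ is finitely presented if $c\leq 1$, and that $\Aut(X)$ satisfies the Tits alternative if $c\leq 2$. The method also applies to normalizers of maximal tori of non-rigid varieties, see Corollary~\ref{nonrigid}.

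The proofs do not use \cite{P} or Cox rings. As in the theory of Altmann and Hausen \cite{AH}, we view $X$ as a torus bundle over an open part of a quotient $Y$, together with finitely many valuations. An action of $\GA$ or $\GM$ on this open part which fixes the valuations lifts to the normalization of~$X$. This controls every group of automorphisms that acts linearly on a model of~$Y$. For non-uniruled $Y$ we then argue in the spirit of Iitaka \cite{Ii} and Jelonek \cite{Je}, who considered the case of a trivial torus. For a surface $Y$ we use its boundary graph, a method which goes back to Danilov and Gizatullin \cite{DG}. Lemmas~\ref{exist} and~\ref{common} are versions for pairs of results in \cite{FKZ,PZ}. The vectors in the proof of Proposition~\ref{surface} describe the integral affine structure familiar from toric and log Calabi--Yau surfaces \cite{GHK}.

\section{Preliminaries}

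\subsection{Notation}
Let $X$ be an affine variety and let $T\subseteq\Aut(X)$ be a torus with character lattice $M$. We write $A=\KK[X]$, denote its normalization by $R=\bigoplus R_m$, and put
$$
\tX=\Spec R,\qquad F=\KK(X)^T,\qquad k=\operatorname{Frac}R_0.
$$
The transcendence degree of $F$ is $c=\dim X-\dim T$. A \emph{rational quotient} is any variety with function field $F$. Since $R$ is normal, $R_0$ is integrally closed in $F$, and so $k$ is algebraically closed in~$F$.

Let $G=N(T)$ be the normalizer of $T$ in $\Aut(X)$. It acts on $A$, $R$, $F$ and $M$, and $g(R_m)=R_{gm}$. If $X$ is rigid and $T$ is maximal, then $G=\Aut(X)$ by \cite{AG}. We will refer to the following condition.
\begin{itemize}
\item[$(*)$] The torus $T$ is maximal in $\Aut(X)$, and either $X$ is rigid, or $X$ is normal and no nontrivial $\GA$-action on $X$ commutes with $T$.
\end{itemize}
As usual, $\GA$-actions correspond to locally nilpotent derivations (LNDs).

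A group \emph{virtually} has a property if some subgroup of finite index has it. A group which maps with finite kernel onto a free group, onto $\ZZ^n$, or onto a polycyclic group is virtually of the same kind.

\subsection{The quotient}\label{quot}
Let $f_1,\ldots,f_n$ be nonzero homogeneous generators of $R$, and let $\mu$ be the weight of $f=f_1\cdots f_n$. The algebra $R_f$ has invertible elements of all weights, so $\tX_f\cong T\times\Spec (R_f)_0$. For $m\in M$, let $\tX^{ss}(m)$ be the set of points where some element of $R_{jm}$, $j>0$, does not vanish. There is a good quotient
$$
q\colon \tX^{ss}(\mu)\longrightarrow Y=\Proj\bigoplus_{j\geq0}R_{j\mu}.
$$
The variety $Y$ is normal and contains $\Spec(R_f)_0$ as an open subset, so $\KK(Y)=F$. The morphism $\pi\colon Y\to Y_0=\Spec R_0$ is projective, whence $\KK[Y]=R_0$. Let $Y^\circ\neq\varnothing$ be the largest smooth open subset of $Y$ over which $q$ is a $T$-torsor.

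Each $R_m$ is spanned by monomials in the $f_i$. Hence there are only finitely many sets $\tX^{ss}(m)$, and $G$ permutes them. Next, let $\Lambda$ be the largest linear subspace contained in the weight cone of $R$ in $M_\QQ$. The image of this cone in $M_\QQ/\Lambda$ is pointed and full-dimensional. The group $G$ permutes the primitive vectors on its rays, so it acts on $M_\QQ/\Lambda$ through a finite group.

Let $G'\subseteq G$ be the subgroup which preserves $\tX^{ss}(\mu)$ and acts trivially on $M_\QQ/\Lambda$. It has finite index, contains $E(X)$, and acts on $Y$ preserving~$Y^\circ$.

\subsection{Known results}\label{known}
We use the following facts. Results proved over $\mathbb C$ are transferred to $\KK$ by the Lefschetz principle.
\begin{enumerate}
\item[(a)] The group $A^\times/\KK^\times$ is a lattice. For an action of an algebraic group on a variety, there is a stable dense open subset on which finitely many invariant regular functions separate the orbits. Both facts are due to Rosenlicht; see \cite{PV} for the second.
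\item[(b)] If $H$ is $\GA$ or a torus, then every line bundle on a normal $H$-variety is $H$-linearizable, since $\operatorname{Pic}H=0$; see \cite[Section~2]{KKLV}.
\item[(c)] The canonical class of a smooth projective non-uniruled variety is pseudo-effective \cite{BDPP}. A smooth variety of log general type has a finite automorphism group \cite[Chapter~11]{Ii}.
\item[(d)] A solvable subgroup of $\GL_n(\ZZ)$ is polycyclic (Mal'cev); see \cite[Chapter~2]{Se}.
\end{enumerate}

\section{Automorphisms preserving general torus orbits}

Put $U=A^\times/\KK^\times$, and let $\delta\colon U\to M$ be induced by $\wt$.

\begin{lem}\label{arith}
The set $E(X)$ is a normal subgroup of $G$ which contains $T$ and acts trivially on $F$. The group $E(X)/T$ is isomorphic to the arithmetic group
$$
\left\{\begin{pmatrix}1+\beta\delta&\beta\\0&1\end{pmatrix}\in\GL(U\oplus M)\ \middle|\ \beta\in\Hom(M,U)\right\}.
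$$
It is finite if and only if $U=0$, or $M=0$, or $M\cong\ZZ$ and $\delta$ is injective.
\end{lem}
\begin{proof}
The set $E(X)$ consists exactly of those $g\in G$ which are trivial on $F$ and satisfy $g(a)/a\in A^\times$ for all homogeneous $a\in\KK(X)^\times$. Indeed, for such $g$ this ratio is multiplicative in $a$ and depends only on the weight of $a$. This gives the first assertion.

Let $\bar u\in\Hom(M,U)$ be the class of $u$. If $e_ue_w=e_z$, then $\bar z=\bar u+\bar w+\bar u\delta\bar w$. So sending $e_u$ to the matrix with $\beta=\bar u$ is a homomorphism with kernel $T$. It is surjective because $\det(1+\beta\delta)=\det(1+\delta\beta)$.

In the three listed cases the group has at most two elements. In all other cases there are nonzero $x\in U$ and $\varphi\in\Hom(M,\ZZ)$ with $\varphi(\delta x)=0$. Then $\beta(m)=j\varphi(m)x$ gives an element of the group for every $j\in\ZZ$.
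\end{proof}

\begin{lem}\label{vertical}
If $X$ is normal, then $E(X)$ has finite index in the kernel $J(X)$ of the action of $G$ on $F$.
\end{lem}
\begin{proof}
To a $T$-stable prime divisor of $X$ we assign the restriction of its valuation to $F$. This assignment is $J(X)$-invariant, and it is injective on the divisors meeting $X_f\cong T\times\Spec(R_f)_0$. Only finitely many prime divisors do not meet $X_f$. Therefore $J(X)$ permutes a finite set of $T$-stable prime divisors and fixes the others. If $g\in J(X)$ fixes all of them, then $g(a)$ and $a$ have the same divisor for every homogeneous $a\in\KK(X)^\times$. Hence $g(a)/a\in A^\times$ and $g\in E(X)$.
\end{proof}

\section{The action on the quotient}

\subsection{Lifting of actions}
Let $\fc=\{a\in R\mid aR\subseteq A\}$ be the conductor. Its \emph{Rees valuations} are the orders along the components of the divisor cut out by $\fc$ on the normalized blow-up of $\tX$ in $\fc$. Their centers cover the zero set of $\fc$.

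For a dense open subset $Y_1\subseteq Y^\circ$, let $\cV(Y_1)$ consist of the Rees valuations of $\fc$ and the orders along the prime divisors of $\tX$ disjoint from $q^{-1}(Y_1)$. This is a finite set of $T$-invariant discrete valuations, non-negative on $R$. It is permuted by the elements of $G'$ preserving~$Y_1$.

\begin{lem}\label{lift}
Let $H$ be $\GA$ or a torus acting on $Y_1$, and let $h\in R_0$ be an $H$-invariant function without zeros on $Y_1$. Suppose that $H$ fixes $v|_F$ for every $v\in\cV(Y_1)$ with $v(h)=0$.
\begin{enumerate}
\item[$(i)$] The action lifts to an $H$-action on $\Spec R_h$ commuting with $T$.
\item[$(ii)$] If $(*)$ holds and $H=\GA$, then the action on $Y_1$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$. The torsor $X_1=q^{-1}(Y_1)\to Y_1$ is given by a collection of line bundles. By \ref{known}(b), the action lifts to an action on $X_1$ commuting with $T$.

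Let $v\in\cV(Y_1)$ with $v(h)=0$, and let $a\in\KK(X)^\times$ be homogeneous. For $s\in H$ we have $s(a)/a\in F$. Since $v|_F$ is invariant, $s\mapsto v(s(a)/a)$ is a homomorphism $H\to\ZZ$. It vanishes because $H$ is divisible. The value of a $T$-invariant valuation on an element of $R$ is the minimum of its values on the homogeneous components. Hence $v\circ s=v$.

By normality, $R_h$ is the set of $a\in\KK[X_1]$ with $v(a)\geq0$ for all such $v$. So $R_h$ is a submodule of the rational $H$-module $\KK[X_1]$, which proves $(i)$.

$(ii)$. Suppose the action is nontrivial. Its lift gives a nonzero LND $\partial$ of $R_h$ of degree zero with $\partial(h)=0$. If $X$ is normal, then $h^N\partial$ is an LND of $A$ of degree zero for large $N$, contrary to $(*)$.

In general, the radical of $\fc R_h$ is $H$-stable, since $H$ fixes the Rees valuations with $v(h)=0$. So this radical contains a nonzero element of $\ker\partial$, and some power $a$ of that element lies in $\fc R_h$. For large $N$ the LND $h^Na\partial$ maps the generators of $R$, and hence all of $R$, into $\fc\subseteq A$. So $X$ is not rigid, again contrary to $(*)$.
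\end{proof}

\subsection{Bounded subgroups}

\begin{de}
A subgroup $G_1\subseteq G'$ is \emph{bounded} if there is a finite-dimensional $\KK$-subspace $W\subset F$ such that the ratios of its elements generate $F$, and for every $g\in G_1$ we have $g(W)=a_gW$ with $a_g\in F^\times$.
\end{de}

Let $L=\wt(A^\times)\subseteq M$. The group $G$ acts on this lattice.

\begin{prop}\label{bounded}
Assume $(*)$, and let $G_1$ be a bounded subgroup containing $T$.
\begin{enumerate}
\item[$(i)$] If $A^\times=R^\times$, then $G_1\cap E(X)$ has finite index in $G_1$.
\item[$(ii)$] If $G_1$ acts trivially on $L$, then $G_1/T$ is virtually polycyclic.
\end{enumerate}
\end{prop}
\begin{proof}
We may replace $G_1$ by subgroups of finite index; they contain the divisible group~$T$. The space $W$ defines a projective model $Y'\subseteq\PP(W^*)$ of $F$ on which $G_1$ acts by projective transformations. Let $H$ be the closure of the image of $G_1$ in $\PGL(W)$. It acts faithfully on $Y'$, and we may assume that it is connected. Let $Y_1$ be the largest open subset of $Y'$ on which the birational map $Y'\dashrightarrow Y^\circ$ is an open embedding. It is $G_1$-stable, hence $H$-stable. We regard it as a subset of $Y^\circ$, and we may assume that $G_1$ fixes every $v\in\cV(Y_1)$.

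The graded pieces of the homogeneous coordinate ring of $Y'$ are the finite-dimensional spaces $W^n\subset F$. An element of $H$ fixes $v|_F$ if and only if its lift to $\GL(W)$ preserves all the subspaces $\{w\in W^n\mid v(w)\geq i\}$. This is a closed condition, so $H$ fixes $v|_F$ for all $v\in\cV(Y_1)$.

Apply Lemma~\ref{lift} with $h=1$. By part $(ii)$, the group $H$ contains no $\GA$, so it is a torus. By part $(i)$ it lifts to $\tX$, where together with $T$ it generates a torus $T'$. By construction $G_1\subseteq T'J(\tX)$. By Lemma~\ref{vertical} we may assume that
$$
G_1\subseteq T'E(\tX).
$$
The group $G\cap T'$ is the stabilizer of $A$ in $T'$, so it is closed in $T'$. As $T$ is maximal, $T$ has finite index in $G\cap T'$.

$(i)$. Here $E(\tX)=E(X)\subseteq G$. Hence $G_1\subseteq(G\cap T')E(X)$, and the claim follows.

$(ii)$. We have $T'E(\tX)\subseteq E(\tX,T')$. By Lemma~\ref{arith}, the group $G_1/T$ maps to some $\GL_n(\ZZ)$ with finite kernel. In view of \ref{known}(d), it suffices to show that $G_1$ is solvable. Put $G_2=G_1\cap E(\tX)$. Both $G_1/G_2$ and the kernel of $G_2\to\GL(M)$ are abelian. Put $\widetilde L=\wt(R^\times)$. The group $G_2$ acts trivially on $L$ and on $M/\widetilde L$. We show that it acts trivially on $(\widetilde L/L)\otimes\QQ$, so that its image in $\GL(M)$ is nilpotent.

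Let $w\in R^\times$ have weight $l$. It satisfies an equation $w^d+a_1w^{d-1}+\ldots+a_d=0$ with $a_i\in A_{il}$. So the $a_i$ generate the unit ideal in $R$, and hence in $A$. Put $N=d!$ and $b_i=a_i^{N/i}\in A_{Nl}$, and write $1=\sum b_ib_i'$ with $b_i'\in A$. For $e_u\in G_2$ we get
$$
u(Nl)=\sum e_u(b_i)\,b_i'\in A\cap R^\times=A^\times .
$$
Thus $N(e_ul-l)=\wt u(Nl)\in L$, as required.
\end{proof}

\subsection{Sufficient conditions for boundedness}

\begin{lem}\label{polar}
There is a finite-dimensional $k$-subspace $W\subseteq F$ such that the ratios of its elements generate $F$ over $k$, and for every $g\in G'$ we have $g(W)=a_gW$ with $a_g\in F^\times$.
\end{lem}
\begin{proof}
The weights $\lambda$ with $R_\lambda\neq0$ and $R_{-\lambda}\neq0$ form a subgroup of finite index in $\Lambda\cap M$. For such $\lambda$ and any nonzero $w\in R_\lambda$ we have $w\cdot kR_m=kR_{m+\lambda}$ for all $m$. Take $j$ divisible by this index and so large that $f^{-j}R_{j\mu}$ generates the algebra $(R_f)_0$. The space $W=f^{-j}kR_{j\mu}$ is finite-dimensional, since $R_{j\mu}$ is a finite $R_0$-module. For $g\in G'$ we may take $\lambda=j(g\mu-\mu)$, and then $g(W)=wf^jg(f)^{-j}W$.
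\end{proof}

\begin{lem}\label{invar}
If the geometric generic fiber of $\pi\colon Y\to Y_0$ is not uniruled, then there are $G'$-invariant $h_1,\ldots,h_r\in F$ such that $F$ is algebraic over $k(h_1,\ldots,h_r)$.
\end{lem}
\begin{proof}
A $k$-basis of the space $W$ from Lemma~\ref{polar} gives a rational map $\varphi\colon Y\dashrightarrow\PP^N$ such that $(\pi,\varphi)$ is birational onto its image. For $s$ in a dense open subset of $Y_0$, the closures $Q_s$ of the images of the fibers form a flat family. Its geometric generic member is irreducible, spans $\PP^N$ and is not uniruled. So its stabilizer in $P=\PGL_{N+1}$ contains neither $\GA$ nor $\GM$, and is therefore finite. Hence the stabilizer of a general $Q_s$ is finite.

Consider the rational map
$$
\psi\colon Y\dashrightarrow \operatorname{Hilb}(\PP^N)\times\PP^N,\qquad y\mapsto\bigl([Q_{\pi(y)}],\varphi(y)\bigr).
$$
By Lemma~\ref{polar}, for each $g\in G'$ there is $b\in P(k)$ with $\varphi(gy)=b(\pi(y))\varphi(y)$. So $\psi(gy)\in P\psi(y)$ for general $y$. Apply \ref{known}(a) to the closure of $P\psi(Y)$. The resulting $P$-stable open subset meets $\psi(Y)$, and the functions separating its orbits pull back to $G'$-invariant functions $h_1,\ldots,h_r\in F$. If two general points $y,y'$ of a general fiber $\pi^{-1}(s)$ are not separated by the $h_i$, then $\varphi(y')$ lies in the orbit of $\varphi(y)$ under the stabilizer of~$Q_s$. Thus $(\pi,h_1,\ldots,h_r)$ is generically finite onto its image.
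\end{proof}

\begin{prop}\label{cases}
The group $G'$ is bounded if $A_0=\KK$, or if $c\leq1$, or if $Y$ is not uniruled.
\end{prop}
\begin{proof}
If $A_0=\KK$, then $k=\KK$ because $R_0$ is finite over $A_0$, and Lemma~\ref{polar} applies. If $c\leq1$ and $k\neq\KK$, then $k=F$ and $Y_0$ is a smooth affine curve. In this case we take for $W$ the space of regular functions on $Y_0$ with poles of order at most $N\gg0$ at all points at infinity.

Suppose $Y$ is not uniruled. Then Lemma~\ref{invar} applies. The open subset $S\subseteq Y^\circ$ where all $h_i$ are regular is $G'$-stable and has $c$ algebraically independent regular functions. So the boundary $B$ of a smooth projective normal crossing completion $\overline S$ is a big divisor. By \ref{known}(c), the divisor $K_{\overline S}+B$ is big and $\Aut(S)$ is finite. Thus $G'$ acts on $F$ through a finite group, and so it is bounded.
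\end{proof}

\section{Two-dimensional quotients}

In this section we assume that $(*)$ holds, $c=2$ and $R_0\neq\KK$. So $Y$ is a normal surface which is not complete.

\subsection{The boundary}
We first choose a $G'$-stable dense open subset $Y_1\subseteq Y^\circ$. If $Y_0$ is a curve and the generic fiber of $\pi$ has positive genus, then Lemma~\ref{invar} gives a $G'$-invariant function in $F\setminus k$. In this case let $Y_2\subseteq Y^\circ$ be the set where this function is regular. In all other cases put $Y_2=Y^\circ$.

Since $\pi$ is proper, every valuation of $F$ which is non-negative on $R_0$ has a center on $Y$. Let $Y_1$ be obtained from $Y_2$ by removing the centers of all nontrivial $v|_F$ with $v\in\cV(Y_2)$. The members of $\cV(Y_1)\setminus\cV(Y_2)$ come from preimages of removed curves. Therefore \emph{for every $v\in\cV(Y_1)$, either $v|_F$ is trivial or its center lies in $Y\setminus Y_1$.} Let $\Delta$ be the union of the curves in $Y\setminus Y_1$. It is $G'$-stable.

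\begin{de}
A \emph{completion} is a normal projective surface $V$ containing $Y$ as an open subset, such that $D=V\setminus Y$ is a union of smooth curves lying in the smooth locus of $V$, and $B=D+\overline\Delta$ has normal crossings at the points of $D$. The vertices of its \emph{graph} $\Gamma(V)$ are the components of $D$ and the branches of $\overline\Delta$ at the points of $D$. The edges are the double points of $B$ lying on $D$.
\end{de}

Completions exist, and any two are dominated by a third one through blow-ups of boundary points. Such a blow-up either subdivides an edge of the graph or attaches a new vertex of valency one. In particular, it does not decrease valencies.

\begin{lem}\label{bdry}
Every completion has the following properties.
\begin{enumerate}
\item[$(i)$] No rational component $C$ of $D$ has $C^2=0$ and valency at most one.
\item[$(ii)$] No connected component of $D$ is negative definite.
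\item[$(iii)$] Either $D$ is connected, or each connected component of $D$ meets $\overline\Delta$.
\item[$(iv)$] The field $F$ is the fraction field of $\KK[V\setminus B]$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$. Such a curve $C$ is a full fiber of a $\PP^1$-fibration on the minimal resolution of~$V$. The exceptional curves are disjoint from $C$, so the fibration descends to $\varphi\colon V\to\overline Z$. As $B\cdot C\leq1$, the horizontal part of $B$ is empty or a section. Choose a nonzero regular function $h$ on the affine curve $\overline Z\setminus\varphi(C)$ with so many zeros that the following holds over $Z=\{h\neq0\}$:
\begin{itemize}
\item $\varphi^{-1}(Z)\cong Z\times\PP^1$, and $\varphi^{-1}(Z)\setminus Y_1$ is empty or equal to $Z\times\{\infty\}$;
\item no point of $\varphi^{-1}(Z)$ is the center of $v|_F$ for some $v\in\cV(Y_1)$.
\end{itemize}
Since $Y\subseteq V\setminus C$, we have $h\in\KK[Y]=R_0$. The group $\GA$ acts by translations along the fibers on $Y_1'=\{y\in Y_1\mid h(y)\neq0\}$. If $v\in\cV(Y_1')$ and $v(h)=0$, then $v\in\cV(Y_1)$. So $v|_F$ is trivial or is a multiple of the order along $Z\times\{\infty\}$, and $\GA$ fixes it. This contradicts Lemma~\ref{lift}$(ii)$.

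The other assertions do not depend on the completion. If $\dim Y_0=2$, then $\pi$ is an isomorphism outside a finite subset of $Y_0$. So $D$ is the boundary of a completion of the normal affine surface $Y_0$, and it supports an ample divisor there \cite[Theorem~2]{Go}. This gives $(ii)$ and $(iii)$, and $(iv)$ holds because $k=F$.

Let $\dim Y_0=1$. We may assume that $\pi$ extends to a morphism from $V$ to a smooth projective curve. Since $\pi$ is proper, the connected components of $D$ are full fibers, which gives $(ii)$. Both $(iii)$ and $(iv)$ follow once $\Delta$ has a horizontal component. For fibers of positive genus this holds by the choice of $Y_2$. If the genus is zero and $\Delta$ is vertical, we contract the fibers at infinity to smooth ones and get a contradiction with $(i)$.
\end{proof}

\subsection{Admissible completions}
Call a vertex \emph{essential} if it is a branch of $\overline\Delta$, or is a non-rational curve, or has valency at least three. Deleting the essential vertices leaves a disjoint union of chains and cycles. Those chains which contain a vertex of valency at most one in $\Gamma(V)$ are called \emph{twigs}. The subgraph spanned by the vertices outside the twigs is the \emph{core}.

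A completion is \emph{admissible} if $C^2\leq-2$ for each vertex $C$ of each twig. In this case every twig is negative definite, and its intersection matrix has determinant of absolute value at least $2$. By Lemma~\ref{bdry}$(ii)$, every twig is then attached by one edge to an essential vertex. A \emph{refinement} of an admissible completion is the result of successive blow-ups of edges of the core. It is again admissible, and has the same twigs and essential vertices.

\begin{lem}\label{exist}
An admissible completion exists.
\end{lem}
\begin{proof}
First we show that in every completion each vertex $C$ of a twig has $C^2<0$. Suppose $C^2\geq0$. We argue by induction on the distance along the twig from $C$ to a vertex of valency at most one.

If the distance is zero, we repeatedly blow up the double point on $C$, or any point of $C$ if there is none, until $C^2=0$. This contradicts Lemma~\ref{bdry}$(i)$. Otherwise let $C'$ be the neighbor of $C$ towards the end of the twig. Blowing up the other double point on $C$, we arrange that $C^2=0$. Now blow up one of the two double points on $C$ and contract the strict transform of $C$. This replaces $C$ by another $0$-curve and changes $C'^2$ by $1$ or $-1$, according to the point chosen. So we can make $C'^2=-1$ and contract $C'$, which decreases the distance.

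By Lemma~\ref{bdry}$(ii)$, a $(-1)$-curve in a twig is not a connected component of $D$, and its contraction is again a completion. Contracting such curves as long as possible, we reach an admissible completion.
\end{proof}

\begin{lem}\label{common}
Any two admissible completions have a common refinement.
\end{lem}
\begin{proof}
Choose refinements $V_1,V_2$ of the two completions, and a completion $\widehat V$ with morphisms $p_i\colon\widehat V\to V_i$ which are the identity on $Y$. Make this choice so that the total number of blow-ups in $p_1$ and $p_2$ is minimal. Then $p_i$ is an isomorphism over the edges of the core of $V_i$, and no $(-1)$-curve is contracted by both morphisms. We claim that both are isomorphisms. Suppose that $p_1$ is not, and let $C$ be the exceptional curve of its last blow-up.

The graph $\Gamma(\widehat V)$ consists of the core of $V_1$ and of trees of rational curves, each attached to this core by one edge. The vertex $C$ lies in one of these trees, which we orient away from the core of $V_1$. The graph $\Gamma(\widehat V)$ also contains a subdivision $\Sigma$ of $\Gamma(V_2)$, and is obtained from $\Sigma$ by attaching trees.

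The image $p_2(C)$ is a rational curve of valency at most two and of self-intersection at least $-1$. So it is neither essential nor in a twig, and in particular it has valency two. Thus $\Sigma$ continues beyond $C$. It must branch there, since otherwise $p_2(C)$ would lie in a twig. Let $C_0$ be a branching vertex of $\Sigma$ beyond $C$, as far from $C$ as possible. At least two of the subtrees of $\Gamma(\widehat V)$ hanging beyond $C_0$, say $\cT'$ and $\cT''$, meet $\Sigma$. Each of them is the full preimage under $p_2$ of a twig of $V_2$. Taking the full preimage does not change the absolute value of the determinant, so
$$
|\det\cT'|\geq2\quad\text{and}\quad|\det\cT''|\geq2 .
$$

On the other hand, $C_0$ is a vertex of a twig of $V_1$ or is contracted by $p_1$. Factor $p_1$ into blow-ups, and take the first surface, starting from $V_1$, on which $C_0$ appears. There $C_0$ has valency at most two, and one of its edges leads towards the core of $V_1$. So one of $\cT'$ and $\cT''$ is the full preimage of a smooth point of this surface. Its determinant is then $\pm1$, a contradiction.
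\end{proof}

\subsection{The action on the core}

\begin{prop}\label{surface}
There are a subgroup $G''\subseteq G'$ of finite index and a bounded normal subgroup $G_1\subseteq G''$ containing $E(X)$, such that $G''/G_1$ is isomorphic to $\ZZ^n$ or is free of at most countable rank.
\end{prop}
\begin{proof}
Fix an admissible completion $V$. Composing the embedding $Y\hookrightarrow V$ with $g\in G'$ gives another one. By Lemma~\ref{common}, $g$ extends to an isomorphism between two refinements of $V$, and the first of them can be taken to dominate any given refinement. So $G'$ acts on the set of vertices of all refinements, and $E(X)$ acts trivially on this set.

Suppose $g$ fixes every vertex of $\Gamma(V)$. Then neither $g$ nor $g^{-1}$ contracts a curve on the normal projective surface $V$. So $g$ is an automorphism of $V$ preserving $B$. By Lemma~\ref{bdry}$(iv)$, the group of all such $g$ is bounded: take $W=H^0(V,NB)$ with $N\gg0$. Hence it suffices to prove that the permutation group induced by $G'$ on the vertices of all refinements is virtually $\ZZ^n$, or is countable and virtually free.

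Consider an oriented path $\ldots,C_{i-1},C_i,C_{i+1},\ldots$ in the core, without backtracking, whose interior vertices are not essential. Assign the standard basis of $\ZZ^2$ to two consecutive vertices, and extend this assignment by the rule
$$
e(C_{i-1})+e(C_{i+1})=-(C_i^2)\,e(C_i)
$$
at the interior vertices. Any two consecutive vectors form a positively oriented basis. So we can choose real arguments $\theta(C_i)$ of the vectors $e(C_i)$ which increase at each step by less than a half-turn. When the edge between $C_i$ and $C_{i+1}$ is blown up, we give the new vertex the vector $e(C_i)+e(C_{i+1})$ and the intermediate argument. The rule remains valid. Thus $e$ and $\theta$ are defined on the vertices over our path in all refinements, and $\theta$ is injective.

Let $\Pi$ be the group of pairs $(a,\alpha)$, where $a\in\SL_2(\ZZ)$ and $\alpha\colon\RR\to\RR$ is a continuous lift of the action of $a$ on the circle of rays. The kernel $\Pi_0$ of $\Pi\to\PSL_2(\ZZ)$ is central and infinite cyclic. Suppose an isomorphism of refinements $g$ takes our oriented path to itself. It preserves self-intersections, so the sequences $e(C_i)$ and $e(gC_i)$ obey the same rule. Therefore there is a unique $(a,\alpha)\in\Pi$ with
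\begin{equation}\label{develop}
e(gC)=a\,e(C),\qquad\theta(gC)=\alpha(\theta(C))
\end{equation}
for all vertices $C$ over the path. This pair depends multiplicatively on $g$ and determines the permutation of these vertices.

\emph{Case 1: there is an essential vertex.} By Lemma~\ref{bdry}$(iii)$, every connected component of $\Gamma(V)$ contains one. So the core consists of the essential vertices and of finitely many paths as above whose ends are essential, possibly equal. A subgroup of finite index in $G'$ fixes the essential vertices and the vertices of the twigs, and preserves each of these paths with its orientation. For each path, the pairs~\eqref{develop} then fix the vector and the argument of the initial vertex. Such pairs form an infinite cyclic subgroup of $\Pi$. Thus our permutation group is virtually~$\ZZ^n$.

\emph{Case 2: there are no essential vertices.} By Lemma~\ref{bdry}$(ii)$ and $(iii)$, the graph is a cycle. Pass to the subgroup of $G'$ preserving its orientation, and take the universal cover of the cycle as our path. Let $P$ be the group of all lifts of the induced permutations to the vertices over this cover. The generator $\tau$ of the deck group is central in $P$ and has infinite order, and the permutation group in question is $P/\langle\tau\rangle$. By~\eqref{develop}, $P$ embeds into~$\Pi$.

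If $\tau\in\Pi_0$, then $P/\langle\tau\rangle$ maps to $\PSL_2(\ZZ)$ with finite kernel, so it is countable and virtually free. Suppose $\tau\notin\Pi_0$. Nontrivial elements of $\PSL_2(\ZZ)\cong\ZZ/2*\ZZ/3$ have cyclic centralizers, so $P/(P\cap\Pi_0)$ is cyclic. Hence $P$ is abelian with at most two generators, and $P/\langle\tau\rangle$ is virtually cyclic.
\end{proof}

\section{Automorphism groups of rigid varieties\\ of complexity $\leq 2$}

The condition on invertible functions in the next theorem holds if $X$ is normal. It also holds if the normalization of $X$ has only constant invertible functions, and then $E(X)=T$.

\begin{theor}\label{main}
Let $X$ be a rigid affine variety of complexity $c$ with maximal torus $T$. Suppose that every invertible function on the normalization of $X$ is regular on $X$.
\begin{enumerate}
\item[$(i)$] If $c\leq1$, or $\KK[X]^T=\KK$, or the rational quotient of $X$ by $T$ is not uniruled, then $\Aut(X)/E(X)$ is finite.
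\item[$(ii)$] If $c=2$, then $\Aut(X)/E(X)$ has a subgroup of finite index which is isomorphic to $\ZZ^n$, $n\geq0$, or is free of at most countable rank.
\end{enumerate}
If $X$ is normal and satisfies $(*)$ but is not rigid, the same holds with $N(T)$ in place of $\Aut(X)$.
\end{theor}
\begin{proof}
$(i)$. The group $G'$ is bounded by Proposition~\ref{cases}, and Proposition~\ref{bounded}$(i)$ applies.

$(ii)$. By $(i)$ we may assume that $R_0\neq\KK$. Take $G_1\subseteq G''$ as in Proposition~\ref{surface}. By Proposition~\ref{bounded}$(i)$, the homomorphism $G''/E(X)\to G''/G_1$ has finite kernel.
\end{proof}

Together with Lemma~\ref{arith}, this gives an exact criterion.

\begin{cor}\label{crit}
For a rigid variety as in Theorem~\ref{main}$(i)$, the group $\Aut(X)$ is a finite extension of $T$ if and only if $\KK[X]^\times=\KK^\times$, or $T$ is trivial, or $\dim T=1$ and all $T$-invariant invertible functions are constant. In particular, if $X$ is normal, $c\leq1$ and $\dim X\geq3$, this happens if and only if $\KK[X]^\times=\KK^\times$.
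\end{cor}

We now drop the condition on invertible functions.

\begin{theor}\label{general}
Let $X$ be any rigid affine variety with maximal torus $T$, and let $L$ be the lattice of weights of its invertible functions. The image of $\Aut(X)/T\to\GL(L)$ has finite index. Let $\Omega$ be the kernel.
\begin{enumerate}
\item[$(i)$] If $c\leq1$, or $\KK[X]^T=\KK$, or the rational quotient is not uniruled, then $\Omega$ is virtually polycyclic. In particular, $\Aut(X)/T$ is finitely presented.
\item[$(ii)$] If $c=2$, then a subgroup of finite index in $\Omega$ maps to a free group with virtually polycyclic kernel.
\end{enumerate}
In both cases, every subgroup of $\Aut(X)$ is virtually solvable or contains a non-abelian free group.
\end{theor}
\begin{proof}
Choose a homomorphic section $s\colon L\to A^\times$ of $\wt$, and a homomorphism $p\colon M\to L$ with $p|_L=d\cdot\mathrm{id}$ for some $d>0$. Let $\beta\in\operatorname{End}(L)$ with $1+d\beta\in\GL(L)$. Then $1+\beta p$ is invertible on $L$ and is the identity on $M/L$. So $u=s\beta p$ defines an automorphism $e_u$, which acts on $L$ as $1+d\beta$. Thus the image contains a congruence subgroup.

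For $(i)$, apply Proposition~\ref{bounded}$(ii)$ to the subgroup of $G'$ acting trivially on $L$; it is bounded by Proposition~\ref{cases}. For $(ii)$ we may assume that $R_0\neq\KK$, and we do the same with the group $G_1$ from Proposition~\ref{surface}. If $G''/G_1$ is free, we are done. If it is $\ZZ^n$, then $\Omega$ itself is virtually polycyclic.

The last property holds for solvable groups, for free groups and, by Tits' theorem, for $\GL(L)$. It is preserved by extensions and by passing to overgroups of finite index.
\end{proof}

In complexity one, rigidity is not needed to describe the normalizer. Recall that $X$ is \emph{semirigid} if it is not rigid and all its nonzero LNDs have the same kernel. We write $\SAut(X)$ for the group generated by all $\GA$-actions.

\begin{cor}\label{nonrigid}
Let $X$ be any normal affine variety, and let $T\subseteq\Aut(X)$ be a maximal torus of complexity at most one. Then $N(T)/E(X)$ is finite. If $X$ is semirigid, then $\Aut(X)=N(T)\ltimes\SAut(X)$.
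\end{cor}
\begin{proof}
For the first claim we check $(*)$. Suppose a nontrivial $\GA$-action commutes with~$T$. Being divisible, $\GA$ lies in $G'$ and fixes each $v\in\cV(Y^\circ)$. It acts nontrivially on $F$, because $J(X)/T$ is residually finite by Lemmas~\ref{arith} and~\ref{vertical}. So $Y^\circ$ is $\Af^1$ or $\PP^1$ with the action by translations, and every $v|_F$ is trivial or is a multiple of the order at infinity. By Lemma~\ref{lift}$(i)$, the homotheties of $Y^\circ$ lift to a $\GM$-action on $X$ commuting with $T$. This contradicts the maximality of $T$.

For the second claim we argue as in \cite{Ra}. By \cite[Theorem~1.3]{PR}, the connected algebraic subgroups of $\Aut(X)$ generate the nested group $T\ltimes\SAut(X)$, and $\SAut(X)$ is abelian. So all maximal tori are conjugate under $\SAut(X)$, which gives $\Aut(X)=N(T)\SAut(X)$. An element of $N(T)\cap\SAut(X)$ commutes with $T$ and is the exponential of an LND. It is trivial by~$(*)$.
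\end{proof}

The next three examples show that Theorem~\ref{main}$(ii)$ is sharp. The varieties in them are normal and have only constant invertible functions. Note that a variety with a residually finite automorphism group is rigid and has trivial maximal torus.

\begin{ex}\label{exfree}
Let $X$ be the quotient of $\GM^n$, $n\geq2$, by the inversion. The \'etale fundamental group of its smooth locus is $\widehat\ZZ^n\rtimes\{\pm1\}$, which has a unique abelian open subgroup of index two. So every automorphism of $X$ lifts to an automorphism of $\GM^n$ commuting with the inversion, and
$$
\Aut(X)\cong(\ZZ/2)^n\rtimes\PGL_n(\ZZ).
$$
Here $c=n$. For $n=2$ this group is commensurable with the free group of rank two. For $n=3$ it is not virtually solvable, and its subgroups of finite index have finite abelianization. So part $(ii)$ of Theorems~\ref{main} and~\ref{general} fails in complexity three. \hfill$\diamond$
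\end{ex}

\begin{ex}\label{exab}
Fix $n\geq1$. Let $\overline C$ be a curve of genus two with an involution $\iota$ whose quotient $p\colon\overline C\to E_1$ is an elliptic curve. The map $\sigma(x)=[x-\iota x]$ sends $\overline C$ onto the complementary elliptic curve $E_2$ in the Jacobian. The image of $(p,\sigma)$ in $E_1\times E_2$ is not a translate of an elliptic curve. By the Mordell--Lang theorem \cite{Mc}, it meets every subgroup of finite rank in a finite set. As infinitely many points $\sigma(x)$ are torsion, there are $x_1,\ldots,x_n\in\overline C$, not fixed by $\iota$, such that the $\sigma(x_i)$ are torsion and the $p(x_i)$ are linearly independent over~$\ZZ$.

Let $C$ be the complement of all $x_i$ and $\iota x_i$ in $\overline C$, and let $X$ be the quotient of $C\times\GM$ by $(x,z)\mapsto(\iota x,z^{-1})$. Then $\KK[X]^\times=\KK[p(C)]^\times=\KK^\times$. The group
$$
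\Theta=\{w\in\KK[C]^\times\mid w\cdot\iota^*w=1\}
$$
is finitely generated of rank $n$, and it acts faithfully on $X$ by $(x,z)\mapsto(x,w(x)z)$.

Every automorphism of $X$ respects the fibration $X\to p(C)$, whose fibers are rational, and $\Aut(p(C))$ is finite. An automorphism over $p(C)$ lifts to the normalization $C\times\GM$ of $X\times_{p(C)}C$. The lift is an automorphism over $C$ commuting with the involution, so it has the form $(x,z)\mapsto(x,w(x)z^{\pm1})$ with $w\in\Theta$. Thus $\Aut(X)$ is virtually $\ZZ^n$, and $c=2$. \hfill$\diamond$
\end{ex}

The idea of obtaining infinitely generated groups as stabilizers of infinitesimal data comes from the projective examples of Lesieutre \cite{Le} and of Dinh and Oguiso \cite{DO}.

\begin{ex}\label{exinf}
Let $S$ be the smooth surface $x^2+y^2+z^2=xyz+1$. Its boundary in $\PP^3$ is an anticanonical triangle of lines with nondegenerate intersection matrix. So $S$ is not covered by images of $\Af^1$, and $\KK[S]^\times=\KK^\times$. The involutions
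$$
\sigma_x\colon x\mapsto yz-x,\qquad\sigma_y\colon y\mapsto xz-y,\qquad\sigma_z\colon z\mapsto xy-z
$$
generate a subgroup $\ZZ/2*\ZZ/2*\ZZ/2$ of finite index in $\Aut(S)$, see \cite{El} and \cite[Theorem~3.1]{CL}. They preserve the set $\{(0,0,\pm1)\}$. So some free subgroup $\Phi$ of finite index in $\Aut(S)$ fixes $o=(0,0,1)$.

In the local coordinates $x,y$ at $o$, the differential of $(\sigma_x\sigma_z)^2$ is $(x,y)\mapsto(x+2y,y)$, and that of $\sigma_x\sigma_y$ has order three. Hence the stabilizer in $\Phi$ of the tangent line $\ell=\{x=0\}$ has infinite index and contains a nontrivial normal subgroup of $\Phi$, namely the kernel of the action on the tangent plane. Such a subgroup of a free group is not finitely generated~\cite{KS}.

Let $\mathfrak m$ be the ideal of $o$, put $\mathfrak a=(x)+\mathfrak m^2$, and let
$$
X=\Spec\KK[S][\,t,\ \mathfrak mt^{-1},\ \mathfrak at^{-2}\,].
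$$
This algebra is $\bigoplus_{j\in\ZZ}\{v\geq j\}\,t^{-j}$ for the monomial valuation $v$ at $o$ with $v(x)=2$ and $v(y)=1$. So $X$ is normal, and $\KK[X]^\times=\KK^\times$. The general fiber of $X\to S$ is $\GM$, so $X$ is not covered by images of $\Af^1$ and is rigid. Its maximal torus contains the $\GM$ defined by the grading and acts trivially on $S$. Hence $T=\GM$ and $c=2$.

No automorphism reverses the grading, since $\mathfrak m$ is not a free module. So every automorphism multiplies $t$ by a constant and induces an automorphism of $S$ preserving $\mathfrak m$ and $\mathfrak a$. Conversely, every such automorphism of $S$ lifts to $X$. Thus $\Aut(X)/T$ is the stabilizer of $(o,\ell)$ in $\Aut(S)$, and it is virtually free of infinite rank. \hfill$\diamond$
\end{ex}

Finally, the condition on invertible functions in Theorem~\ref{main} cannot be replaced by $\KK[X]^\times=\KK^\times$.

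\begin{ex}\label{excusp}
Let $M\subset\KK$ be the ring of integers of a number field, regarded as a lattice, and put $R=\KK[x]\otimes\bigoplus_{m\in M}\KK\chi^m$. Let $A\subset R$ be spanned by $x^2R$ and the elements $(1+mx)\chi^m$. This is a subalgebra with $R=A+xA$, so it is finitely generated and has normalization $R$. Also $A^\times=\KK^\times$.

An automorphism of $X=\Spec A$ preserves the non-normal locus $\{x=0\}$. So on $R$ it has the form
$$
x\mapsto\lambda\chi^{l}x,\qquad\chi^m\mapsto t(m)\chi^{\gamma(m)},
$$
where $\lambda\in\KK^\times$, $l\in M$, $\gamma\in\GL(M)$ and $t\in T=\Hom(M,\KK^\times)$. Such a map preserves $A$ if and only if $l=0$ and $\gamma$ is multiplication by $\lambda$. Hence $\Aut(X)=T\rtimes M^\times$, where $M^\times$ is the unit group of the ring $M$, and $X$ is rigid of complexity one. For $M=\ZZ[\sqrt2]$ we get a threefold with infinite $\Aut(X)/T$. \hfill$\diamond$
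\end{ex}

\begin{re}
Our results do not describe $\Aut(X)/T$ when $c\geq3$, $\KK[X]^T\neq\KK$ and the rational quotient is uniruled. By Example~\ref{exfree}, the answer there must involve new groups. We do not know whether $\Aut(X)/T$ is virtually torsion-free for every rigid affine variety.
\end{re}

\begin{thebibliography}{99}

\bibitem{AH} K.~Altmann, J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006), 557--607.

\bibitem{AG} I.~Arzhantsev, S.~Gaifullin, \emph{The automorphism group of a rigid affine variety}, Math. Nachr. 290 (2017), 662--671.

\bibitem{BP} I.~Beldiev, A.~Perepechko, \emph{Automorphism groups of non-normal rigid affine surfaces are finite-dimensional}, arXiv:2607.00652.

\bibitem{BoG} I.~Boldyrev, S.~Gaifullin, \emph{Automorphisms of nonnormal toric varieties}, arXiv:2012.03346.

\bibitem{BG} V.~Borovik, S.~Gaifullin, \emph{Isolated torus invariants and automorphism groups of rigid varieties}, arXiv:2007.07882.

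\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem{CL} S.~Cantat, F.~Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier 59 (2009), 2927--2978.

\bibitem{DG} V.~Danilov, M.~Gizatullin, \emph{Automorphisms of affine surfaces. I}, Math. USSR Izv. 9 (1975), 493--534.

\bibitem{DO} T.-C.~Dinh, K.~Oguiso, \emph{A surface with discrete and nonfinitely generated automorphism group}, Duke Math. J. 168 (2019), 941--966.

\bibitem{El} M.~H.~\`El'-Huti, \emph{Cubic surfaces of Markov type}, Math. USSR Sb. 22 (1974), 333--348.

\bibitem{FKZ} H.~Flenner, S.~Kaliman, M.~Zaidenberg, \emph{Birational transformations of weighted graphs}, in: Affine Algebraic Geometry, Osaka Univ. Press, 2007, 107--147.

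\bibitem{Go} J.~E.~Goodman, \emph{Affine open subsets of algebraic varieties and ample divisors}, Ann. of Math. 89 (1969), 160--183.

\bibitem{GHK} M.~Gross, P.~Hacking, S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015), 65--168.

\bibitem{Ii} S.~Iitaka, \emph{Algebraic Geometry}, Graduate Texts in Math. 76, Springer, 1982.

\bibitem{Je} Z.~Jelonek, \emph{On the group of automorphisms of a quasi-affine variety}, arXiv:1403.6640.

\bibitem{KS} A.~Karrass, D.~Solitar, \emph{Note on a theorem of Schreier}, Proc. Amer. Math. Soc. 8 (1957), 696--697.

\bibitem{KKLV} F.~Knop, H.~Kraft, D.~Luna, T.~Vust, \emph{Local properties of algebraic group actions}, in: Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989, 63--75.

\bibitem{Le} J.~Lesieutre, \emph{A projective variety with discrete, non-finitely generated automorphism group}, Invent. Math. 212 (2018), 189--211.

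\bibitem{Mc} M.~McQuillan, \emph{Division points on semi-abelian varieties}, Invent. Math. 120 (1995), 143--159.

\bibitem{P} A.~Perepechko, \emph{Neutral components of automorphism groups of (semi)rigid affine varieties}, arXiv:2609.10401.

\bibitem{PR} A.~Perepechko, A.~Regeta, \emph{When is the automorphism group of an affine variety nested?}, Transform. Groups 28 (2023), 401--412.

\bibitem{PZ} A.~Perepechko, M.~Zaidenberg, \emph{Automorphism groups of rigid affine surfaces: the identity component}, arXiv:2208.09738.

\bibitem{PV} V.~Popov, E.~Vinberg, \emph{Invariant theory}, in: Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem{Ra} K.~Rassolov, \emph{Automorphism groups of affine semirigid $T$-varieties of complexity one}, arXiv:2609.09362.

\bibitem{Se} D.~Segal, \emph{Polycyclic Groups}, Cambridge Tracts in Math. 82, Cambridge Univ. Press, 1983.

\end{thebibliography}

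\end{document}
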